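\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathscr{CP}}
\newcommand{\OCP}{\mathscr{OCP}}
\newcommand{\CV}{\mathscr{CV}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}{\large\bf
The Meixner class of a $Q$-deformed L\'evy white noise\\ and an exceptional fermion family}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent A probability measure $\nu$ on $\R$ and a Hermitian kernel $Q$ on $\R^d$ with $|Q|\le1$ define a L\'evy white noise in the $Q$-deformed Fock space. For anyon kernels, Bo\.zejko, Lytvynov and Rodionova characterized the Meixner measures $\nu$ by a condition (C): the local parts of the Jacobi field preserve the orthogonal polynomials with continuous coefficients. Their theorem omits the fermion noises for which $\nu$ has two atoms, and they conjectured that (C) always fails there. We prove that it always holds, and we extend the classification to general kernels. If the support of $\nu$ has at least three points and $Q$ is any Borel kernel, then (C) holds if and only if either $|Q|=1$ and $\nu$ is a Meixner measure, or $Q=0$ and $\nu$ is a semicircle law. If the support has two points and $Q$ is continuous or unimodular, then (C) holds if and only if, near the diagonal, $Q$ is continuous and unimodular with $Q(x,x)=-1$. We also determine when orthogonalization preserves the space of continuous polynomials.}

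\section{Meixner classes of L\'evy white noise}

\subsection{The classical and the free class}

Meixner \cite{Meixner} found all systems of orthogonal polynomials on $\R$ with a generating function of the form $u(z)e^{x\psi(z)}$. Their measures of orthogonality are infinitely divisible, and the associated L\'evy noises can be recognized by a continuity property.

Let $\omega$ be a centered L\'evy white noise on $X:=\R^d$ with Kolmogorov measure $\nu$. Let $\CP$ be the space of polynomials $\sum_n\la\omega^{\otimes n},f^{(n)}\ra$ with continuous, compactly supported coefficients. Projecting a monomial of order $n$ onto the orthogonal complement of the polynomials of lower order gives an orthogonal polynomial $\la P_n(\omega),f^{(n)}\ra$. These polynomials span a space $\OCP$. Write the recursion for the monic orthogonal polynomials of $\nu$ as
\begin{equation}\label{rec}
sp_k(s)=p_{k+1}(s)+b_kp_k(s)+a_kp_{k-1}(s).
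\end{equation}
Then $\CP=\OCP$ exactly when $\nu$ is a point mass or, for some $\lambda\in\R$ and $\eta>0$,
\begin{equation}\tag{M}
a_k=\eta k(k+1)\quad(k\ge1),\qquad b_k=\lambda(k+1)\quad(k\ge0);
\end{equation}
see \cite{BML,Ly} and \cite[Theorem~1.2]{BLR}. For free L\'evy noise, Bo\.zejko and Lytvynov \cite{BL} proved the same statement with (M) replaced by
\begin{equation}\tag{F}
a_k=\eta\quad(k\ge1),\qquad b_k=\lambda\quad(k\ge0),
\end{equation}
which describes the semicircle laws. Lytvynov and Rodionova \cite{LR} found the same measures for monotone noise.

\subsection{Anyon statistics}

L\'evy noises for the generalized statistics of Liguori and Mintchev \cite{LM} were constructed in \cite{BLW1}. Such a statistics is given by a Hermitian kernel $Q(x,y)$ of modulus one. The anyon kernels are
\begin{equation}\label{anyon}
Q_q(x,y):=\begin{cases}q,&x^1<y^1,\\ \bar q,&x^1>y^1,\end{cases}
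\end{equation}
where $|q|=1$ and $x^1$ is the first coordinate of $x$.

For these kernels, Bo\.zejko, Lytvynov and Rodionova \cite{BLR} decomposed $\la\omega,h\ra$ into a creation operator, a neutral operator $J^0(h)$, a local annihilation operator $J_1^-(h)$ and an integral annihilation operator $J_2^-(h)$. They considered the following condition.
\begin{enumerate}
\item[(C)] The space $\OCP$ is invariant under $J^0(h)$ and $J_1^-(h)$ for all real $h\in C_0(X)$.
\end{enumerate}
Their characterization \cite[Theorem~3.5]{BLR} says that (C) holds if and only if $\nu$ is a point mass or satisfies (M). It excludes the case where $q=-1$ and $\nu$ has a two-point support. In \cite[Remark~3.6]{BLR} they conjectured that (C) always fails in that case.

\subsection{General kernels --- an introduction}

We show that this conjecture is false. Every two-point measure gives a fermion noise which satisfies (C), and for which even $\CP=\OCP$. The reason is Pauli's principle. In the Meixner case, continuity ties a kernel on a diagonal of $X^n$ to its limits from the neighbouring strata. For fermions with only two internal states, the limits that would create such ties vanish. Theorem~\ref{T2} shows that no constraint of any other kind remains.

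We then consider all Hermitian Borel kernels with $|Q|\le1$, the setting of \cite{BS,BLW2}. This includes the classical, free and anyon noises, as well as Anshelevich's $q$-L\'evy processes \cite{A1} with $-1<q<1$. When $\nu$ has at least three points in its support, Theorem~\ref{T1} settles both (C) and the equality $\CP=\OCP$ with no assumption on $Q$. For $-1<q<1$, $q\ne0$, the absence of Meixner-type noises was asserted without proof in \cite[Remark~3.9]{BLR}. A similar list of exceptional $q$-L\'evy processes appears in Anshelevich's study of martingale polynomials \cite{A2}.

Section~\ref{S2} introduces the noise, Section~\ref{S3} states the results, and Section~\ref{S4} contains the proofs. The idea of comparing the main diagonal of $X^n$ with the strata on which the coordinates take two values is taken from \cite{BLR}.

One case is left open. If the support of $\nu$ has at most two points and $Q$ is neither continuous nor unimodular, we do not have a general necessary and sufficient condition. For the kernels \eqref{anyon} the classification is complete on the whole disc $|q|\le1$.

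\section{L\'evy white noise for $Q$-deformed statistics}\label{S2}

\subsection{The $Q$-deformed Fock space}

Let $Q:X^2\to\mathbb C$ be a Borel function with $Q(x,y)=\overline{Q(y,x)}$ and $|Q|\le1$. Null sets will not matter, so conditions such as $Q=0$ are understood almost everywhere. We call $Q$ \emph{unimodular} if $|Q|=1$. We write $C_0$ for continuous functions with compact support. Convergence in $C_0$ means uniform convergence with supports in a fixed compact set.

Let $\nu$ be a probability measure on $\R$ such that the polynomials form a dense subspace of $L^2(\R,\nu)$. Let $N\le\infty$ be the number of points in its support. In \eqref{rec} we have $a_k>0$ for $1\le k<N$, and we set $a_0:=0$. If $N<\infty$, then $p_N=0$ in $L^2(\R,\nu)$ and we set $a_N:=0$. Put $e_k:=p_{k-1}$ and $e_0:=0$. Multiplication by $s$ is equal to $A^++A^0+A^-$, where
\[
A^+e_k=e_{k+1},\qquad A^0e_k=b_{k-1}e_k,\qquad A^-e_k=a_{k-1}e_{k-1}.
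\]

A \emph{type} is a finite sequence $\kappa=(k_1,\dots,k_l)$ of integers $1\le k_i\le N$. Its \emph{length} is $l$ and its \emph{degree} is $k_1+\dots+k_l$. For a bounded Borel function $g$ on $X^l$ with compact support, put
\[
[g]_\kappa:=g(x_1,\dots,x_l)\,e_{k_1}(s_1)\dotsm e_{k_l}(s_l).
\]
By a \emph{vector} we mean a finite sum $F=\sum_\kappa[F_\kappa]_\kappa$ in the full Fock space over $L^2(X\times\R,dx\otimes\nu)$. The functions $F_\kappa$ are its \emph{components}, and the empty type corresponds to the vacuum $\Omega$. We also write $F(t_1,\dots,t_l):=F_\kappa(x_1,\dots,x_l)$, where $t_i=(x_i,k_i)$. Define
\begin{align*}
(\Psi_jF)(t_1,\dots,t_l)&:=Q(x_j,x_{j+1})F(t_1,\dots,t_{j+1},t_j,\dots,t_l),\\
(RF)(t_1,\dots,t_l)&:=\sum_{j=1}^lQ(x_1,x_2)\dotsm Q(x_1,x_j)F(t_2,\dots,t_j,t_1,t_{j+1},\dots,t_l),\\
(SF)(t_1,\dots,t_l)&:=\sum_{\pi\in\mathfrak S_l}\ \prod_{\substack{i<j\\ \pi(i)>\pi(j)}}Q(x_i,x_j)\ F(t_{\pi^{-1}(1)},\dots,t_{\pi^{-1}(l)}).
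\end{align*}
Thus $R=\sum_{j=1}^l\Psi_1\dotsm\Psi_{j-1}$ on vectors of length $l$.

We use the following facts from \cite{BS}; see also \cite{BLW2}. The operator $S$ is nonnegative, $S=(\mathbf 1\otimes S)R$, and each $\mathbf 1+\Psi_j$ is a right factor of $S$. For fixed distinct $t_1,\dots,t_l$, the operator $S$ acts as a matrix on the $l!$ values of $F$ at the rearrangements of these points. This matrix is invertible if $|Q(x_i,x_j)|<1$ for all $i\ne j$.

Write $F\equiv G$ if $S(F-G)=0$ a.e. The $Q$-deformed Fock space is the completion of the space of equivalence classes in the scalar product $(SF,G)$. Vectors of different degrees are orthogonal. Since $\Psi_j^2$ is multiplication by $|Q(x_j,x_{j+1})|^2$, we have
\begin{equation}\label{null}
\begin{aligned}
F&\equiv0&&\text{if }F+\Psi_jF=0,\\
\Psi_jF&\equiv F&&\text{if $F=0$ wherever }|Q(x_j,x_{j+1})|<1.
\end{aligned}
\end{equation}

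The creation operator is $a^+(\varphi)F:=\varphi\otimes F$, and $a^-(\varphi)$ is its adjoint. For a one-particle operator $B=h\otimes A$, where $h\in C_0(X)$ acts by multiplication and $A$ acts on polynomials, the neutral operator is
\begin{equation}\label{v1}
a^0(B):=(B\otimes\mathbf 1)R,\qquad a^0(B)\Omega:=0.
\end{equation}
For constant $Q$ this is the operator used in \cite{A1}. The identity $Sa^0(B)=R^*(B\otimes S)R$ shows that $a^0(B^*)$ is adjoint to $a^0(B)$. Having adjoints, all these operators respect $\equiv$.

Let $B_j$ denote $B$ acting in the $j$th variable. Then $B_1\Psi_1\dotsm\Psi_{j-1}=\Psi_1\dotsm\Psi_{j-1}B_j$. So for unimodular $Q$, formula \eqref{null} gives
\begin{equation}\label{v2}
a^0(B)F\equiv d\Gamma(B)F:=\sum_jB_jF.
\end{equation}
In that case the space and the operators are those of \cite{BLW1,BLR}.

\subsection{The noise and its orthogonal polynomials}

For $h\in C_0(X)$, the L\'evy white noise is defined by
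\begin{align*}
\la\omega,h\ra&:=a^+(h\otimes e_1)+a^0\big(h\otimes(A^++A^0+A^-)\big)+a^-(\bar h\otimes e_1)\\
&\phantom{:}=J^+(h)+J^0(h)+J_1^-(h)+J_2^-(h),
\end{align*}
where
\begin{alignat*}{2}
J^+(h)&:=a^+(h\otimes e_1)+a^0(h\otimes A^+),\qquad&J^0(h)&:=a^0(h\otimes A^0),\\
J_1^-(h)&:=a^0(h\otimes A^-),&J_2^-(h)&:=a^-(\bar h\otimes e_1).
\end{alignat*}
These four operators change the degree by $1$, $0$, $-1$, $-1$, respectively. In components,
\begin{equation}\label{comp}
\begin{aligned}
(J^0(h)F)_{(k,\kappa)}(x,\mathbf y)&=b_{k-1}h(x)(RF)_{(k,\kappa)}(x,\mathbf y),\\
(J_1^-(h)F)_{(k,\kappa)}(x,\mathbf y)&=a_kh(x)(RF)_{(k+1,\kappa)}(x,\mathbf y),\\
(J_2^-(h)F)_{\kappa}(\mathbf y)&=\int_Xh(x)(RF)_{(1,\kappa)}(x,\mathbf y)\,dx.
\end{aligned}
\end{equation}
For anyon kernels they correspond to the operators $\mathbf J^+$, $\mathbf J^0$, $\mathbf J^-_1$, $\mathbf J^-_2$ of \cite{BLR} under the unitary $\mathbf U$ of that paper.

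For $f=h_1\otimes\dots\otimes h_n$, put
\[
M_f:=\la\omega,h_1\ra\dotsm\la\omega,h_n\ra\Omega,\qquad \Phi_f:=J^+(h_1)\dotsm J^+(h_n)\Omega.
\]
Each component of these vectors is a finite linear combination of terms of the following kind: restrict $f$ to a diagonal, multiply by values of $Q$, and integrate out some variables. Hence $M_f$ and $\Phi_f$ extend by linearity and continuity to all $f\in C_0(X^n)$. Identities between such expressions only need to be checked on product functions. Note that $M_f-\Phi_f$ contains only degrees less than $n$.

Induction on $n$ gives, for $\kappa=(k_1,\dots,k_l)$ of degree $n$,
\begin{equation}\label{words}
(\Phi_f)_\kappa(x_1,\dots,x_l)=\sum_vq_v(x_1,\dots,x_l)\,f(x_{v_1},\dots,x_{v_n}).
\end{equation}
The sum runs over the words $v=v_1\dots v_n$ in which the letter $i$ occurs $k_i$ times and the letters first appear in the order $1,\dots,l$. The weight $q_v$ has one factor $Q(x_i,x_j)$ for each pair of successive occurrences of a letter $i$ and each distinct letter $j$ lying between them. Indeed, $J^+$ either prefixes a new letter or prefixes an old letter $i$. In the second case it moves the particle $i$ to the front, past the letters that precede the first occurrence of $i$.

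Let $m_n$ be the Radon measure on $X^n$ obtained by adding the Lebesgue measures of all its diagonals, including $X^n$ itself. By \eqref{words}, the map $f\mapsto\Phi_f$ is bounded on $L^2(m_n)$. Its range contains every $[g]_\kappa$ of degree $n$: take $f$ concentrated on the points that consist of $k_1$ copies of $x_1$, then $k_2$ copies of $x_2$, and so on, with the $x_i$ distinct. Thus the $\Phi_f$ with $f\in C_0(X^n)$ are dense in degree $n$. By induction, the polynomials of order at most $n$ are dense in the sum of the degrees $0,\dots,n$. Consequently, identifying a polynomial $p$ with $p\Omega$, we have
\[
\la\omega^{\otimes n},f\ra=M_f,\qquad\la P_n(\omega),f\ra=\Phi_f.
\]
So $\CP$ is spanned by $\Omega$ and the classes of the $M_f$, while $\OCP$ is spanned by $\Omega$ and the classes of the $\Phi_f$, with $f\in C_0(X^n)$, $n\ge1$. Condition (C) now makes sense for every $Q$.

\section{Main results}\label{S3}

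\subsection{Measures with at least three points in the support}

\begin{theorem}\label{T1}
Let $N\ge3$, and let $Q$ be any Hermitian Borel kernel with $|Q|\le1$.

{\rm(i)} Condition {\rm(C)} holds if and only if either $|Q|=1$ and $\nu$ satisfies {\rm(M)}, or $Q=0$ and $\nu$ satisfies {\rm(F)}.

{\rm(ii)} The equality $\CP=\OCP$ holds if and only if either $Q=1$ and $\nu$ satisfies {\rm(M)}, or $Q=0$ and $\nu$ satisfies {\rm(F)}.
\end{theorem}

\subsection{Two-point measures}

We say that $Q$ is \emph{fermionic at} $z\in X$ if, in a neighbourhood of $(z,z)$, it coincides a.e.\ with a continuous function of modulus one that equals $-1$ at $(z,z)$. We call $Q$ \emph{locally fermionic} if this holds for every $z$.

Let $\CV$ be the space of classes of vectors all of whose components belong to $C_0$. We will also use the following condition, which holds for continuous kernels and for the kernels \eqref{anyon}.
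\begin{enumerate}
\item[(L)] The map $y\mapsto Q(\cdot,y)$ is continuous from $X$ to $L^1_{\mathrm{loc}}(X)$.
\end{enumerate}

\begin{theorem}\label{T2}
Let $N=2$.

{\rm(i)} If {\rm(C)} holds, or if {\rm(L)} holds and $\CP=\OCP$, then $Q$ is locally fermionic.

{\rm(ii)} Let $Q$ be locally fermionic, and either continuous or unimodular. Then $\OCP=\CV$ and {\rm(C)} holds. If {\rm(L)} also holds, then $\CP=\OCP$.
\end{theorem}

Part (ii) puts no restriction on $b_0$, $b_1$ or $a_1>0$. The exceptional family therefore has three parameters, whereas (M) has two.

\begin{remark}
Some regularity is needed in (ii). The kernel that equals $-1$ for $|x-y|<1$ and $0$ elsewhere is locally fermionic, but it violates (C) by Lemma~\ref{Loff} below.
\end{remark}

\subsection{The closed unit disc}

\begin{corollary}\label{Cor}
Let $Q=Q_q$ be given by \eqref{anyon} with $|q|\le1$.

{\rm(i)} For $N\ge2$, condition {\rm(C)} holds in exactly three cases:
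\[
|q|=1\text{ and {\rm(M)}};\qquad q=0\text{ and {\rm(F)}};\qquad q=-1\text{ and }N=2.
\]
The equality $\CP=\OCP$ holds in the same cases, except that $|q|=1$ must be replaced by $q=1$ in the first.

{\rm(ii)} For $\nu=\delta_\lambda$, both properties hold if $\lambda=0$, or $q\in\R$, or $|q|=1$. Otherwise both fail.
\end{corollary}

The third case in (i) disproves the conjecture in \cite[Remark~3.6]{BLR}. It is also an exception to the statement after \cite[Proposition~3.7]{BLR} that $\CP\ne\OCP$ whenever $q\ne1$ and $N\ge2$.

\section{Proofs}\label{S4}

\subsection{Preliminary lemmas}

We say that a point of $X^2$ \emph{adheres} to a Borel set $E$ if each of its neighbourhoods meets $E$ in a set of positive measure. By compactness of the disc, there is then a \emph{limit value} $r$ of $Q$ along $E$: each neighbourhood meets $E\cap\{|Q-r|<\delta\}$ in positive measure for every $\delta>0$. A relation that holds a.e.\ on $E$ can then be evaluated along a sequence which tends to the given point and on which $Q\to r$.

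For types of length two,
\begin{equation}\label{two}
(SF)_{(j,k)}(x,y)=(RF)_{(j,k)}(x,y)=F_{(j,k)}(x,y)+Q(x,y)F_{(k,j)}(y,x).
\end{equation}
Hence, if $F\equiv0$, then the components of length one vanish a.e., and those of length two vanish a.e.\ on $\{|Q|<1\}$. For length three we need the following fact, which also follows from the description of $\ker S$ in \cite{JPS}.

\begin{lemma}\label{Lthree}
Let $F\equiv0$. Then, a.e.\ on the set where $|Q(x_1,x_2)|<1$ and $|Q(x_1,x_3)|<1$,
\[
F(t_1,t_2,t_3)+Q(x_2,x_3)F(t_1,t_3,t_2)=0.
\]
\end{lemma}

\begin{proof}
Put $\alpha=Q(x_1,x_2)$, $\beta=Q(x_1,x_3)$, $\gamma=Q(x_2,x_3)$ and $F_{ijk}=F(t_i,t_j,t_k)$. If $|\gamma|<1$, the matrix of $S$ is invertible and all $F_{ijk}$ vanish. If $|\gamma|=1$, the definition of $S$ gives
\[
\begin{pmatrix}(SF)_{123}\\(SF)_{213}\\ \gamma(SF)_{312}\\(SF)_{231}\end{pmatrix}
=\left[\begin{pmatrix}1&\beta\\ \bar\beta&1\end{pmatrix}\otimes\begin{pmatrix}1&\alpha\\ \bar\alpha&1\end{pmatrix}\right]
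\begin{pmatrix}F_{123}+\gamma F_{132}\\F_{213}\\ \gamma F_{312}\\F_{231}+\gamma F_{321}\end{pmatrix},
\]
and this Kronecker product is invertible.
\end{proof}

Let $w_{jk}(r)$ be the sum of the weights in \eqref{words} for $\kappa=(j,k)$, evaluated at $Q(x_1,x_2)=r$ and $Q(x_2,x_1)=\bar r$. Put $W_{jk}(r):=w_{jk}(r)+r\,w_{kj}(\bar r)$. For $f\in C_0(X^{j+k})$ and $(x,y)\to(z,z)$,
\begin{equation}\label{limit}
\begin{aligned}
(\Phi_f)_{(j,k)}(x,y)&=w_{jk}(Q(x,y))f(z,\dots,z)+o(1),\\
(S\Phi_f)_{(j,k)}(x,y)&=W_{jk}(Q(x,y))f(z,\dots,z)+o(1).
\end{aligned}
\end{equation}
There is no error term if $f$ is constant near $(z,\dots,z)$. Listing the words gives $w_{jk}(0)=W_{jk}(0)=1$ and
\begin{equation}\label{small}
\begin{gathered}
w_{11}=w_{12}=1,\qquad w_{21}=1+r,\qquad w_{22}=1+r+|r|^2,\\
W_{21}=1+2r,\qquad W_{12}=1+r+|r|^2.
\end{gathered}
\end{equation}
The function $W_{12}$ has no zeros, since a zero would have to be real.

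Suppose $|r|=1$ and $n=j+k$. Among all words with $j$ letters $x$ and $k$ letters $y$, those ending in $y$ contribute $1$ to $W_{jk}(r)$, and those ending in $x$ contribute $r$. So
\begin{equation}\label{W}
W_{jk}(r)=\binom nj\frac{k+rj}n,\qquad rW_{kj}(\bar r)=W_{jk}(r)\qquad(|r|=1).
\end{equation}

We will use the following consequence of \eqref{comp} and \eqref{words}. If $0\le h\le1$, $\int h\le\eps$ and $|f|\le1$, then
\begin{equation}\label{eps}
\text{all components of $J_2^-(h)\Phi_f$ are uniformly $O(\eps)$,}
\end{equation}
with a constant depending only on the degree.

\begin{lemma}\label{LCP}
{\rm(i)} If $\CP=\OCP$, then $J^0(h)$ and $J_1^-(h)+J_2^-(h)$ preserve $\OCP$.

{\rm(ii)} If $\CP\subset\OCP$, then $\CP=\OCP$.
\end{lemma}

\begin{proof}
The space $\OCP$ is graded by the degree. Since $\la\omega,h\ra M_f=M_{h\otimes f}$, part (i) follows by taking homogeneous parts. In (ii), $M_f-\Phi_f$ is a sum of elements of $\OCP$ of lower degree. So $\Phi_f\in\CP$ by induction on the degree.
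\end{proof}

\begin{lemma}\label{Loff}
Let $N\ge2$ and assume {\rm(C)}. Then $|Q|$ has a continuous version on $X^{(2)}:=\{(x,y):x\ne y\}$. Moreover, either $|Q|=1$, or $Q=0$, or there are disjoint open balls $U,V$ such that $Q$ has a continuous version with $0<|Q|<1$ on $U\times V$.
\end{lemma}

\begin{proof}
Let $x_0\ne y_0$, and take disjoint balls $U\ni x_0$ and $V\ni y_0$. Let $h\in C_0(U)$ equal $1$ near $x_0$, and let $f\in C_0(V\times U\times U)$ equal $1$ near $(y_0,x_0,x_0)$. By \eqref{comp} and \eqref{words}, the $(1,1)$-component of $J_1^-(h)\Phi_f$ equals $a_1Q(x,y)$ at $(x,y)$ and $0$ at $(y,x)$, for $(x,y)$ near $(x_0,y_0)$. By (C), this vector is equivalent to $\Phi_u$ for some $u\in C_0(X^2)$. Thus, a.e.\ near $(x_0,y_0)$,
\begin{equation}\label{off}
\begin{aligned}
u(x,y)+Q(x,y)u(y,x)&=a_1Q(x,y),\\
u(y,x)+Q(y,x)u(x,y)&=a_1|Q(x,y)|^2.
\end{aligned}
\end{equation}
It follows that $(1-|Q(x,y)|^2)u(y,x)=0$.

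If $(x_0,y_0)$ adheres to $\{|Q|<1\}$, then $u(y_0,x_0)=0$. In that case $Q(x,y)=u(x,y)/(a_1-u(y,x))$ a.e.\ near $(x_0,y_0)$, and the right-hand side is continuous there. Otherwise $|Q|=1$ a.e.\ near $(x_0,y_0)$. This proves the first claim.

The set $X^{(2)}$ is connected if $d\ge2$. If $d=1$, its two components are exchanged by $(x,y)\mapsto(y,x)$. Since $|Q|$ is symmetric, it is identically $0$, or identically $1$, or takes a value in $(0,1)$. This gives the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{T1} (i)}

\emph{Sufficiency.} Let $|Q|=1$ and assume (M). We use the form \eqref{v2} of the neutral operators. Put $\Lambda e_k:=ke_k$. Then $A^0=\lambda\Lambda$, $[\Lambda,A^+]=A^+$ and $[A^-,A^+]=2\eta\Lambda$. Hence
\[
[d\Gamma(h\otimes\Lambda),J^+(g)]=J^+(hg),\qquad[J_1^-(h),J^+(g)]=2\eta\,d\Gamma(hg\otimes\Lambda).
\]
For $f=f_1\otimes\dots\otimes f_n$ we obtain the formulas found in \cite{BLR} for anyons:
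\begin{equation}\label{meix}
\begin{aligned}
J^0(h)\Phi_f&\equiv\lambda\sum_i\Phi_{f_1\otimes\dots\otimes hf_i\otimes\dots\otimes f_n},\\
J_1^-(h)\Phi_f&\equiv2\eta\sum_{i<j}\Phi_{f_1\otimes\dots\otimes\widehat{f_i}\otimes\dots\otimes hf_if_j\otimes\dots\otimes f_n}.
\end{aligned}
\end{equation}
Here the hat marks an omitted factor, and $hf_if_j$ replaces $f_j$. These formulas extend to $f\in C_0(X^n)$, so (C) holds.

If $Q=0$, only the word $1^{k_1}\dotsm l^{k_l}$ contributes to \eqref{words}. Under (F), formula \eqref{comp} then gives, as in \cite{BL},
\begin{equation}\label{free}
J^0(h)\Phi_f=\lambda\Phi_{h(x_1)f},\qquad J_1^-(h)\Phi_f=\eta\,\Phi_{h(x_1)f(x_1,x_1,x_2,\dots)}.
\end{equation}
(For $n=1$ the second vector is zero.) Again (C) holds.

\medskip
\emph{Necessity.} Assume (C).

\emph{Step 1: $|Q|=1$ or $Q=0$.} Suppose not. Take $U,V$ from Lemma~\ref{Loff} and use the continuous version of $Q$ on $U\times V$. Fix $x_0\in U$ and $y_0\in V$, and put $r:=Q(x_0,y_0)$. Let $h\in C_0(U)$ equal $1$ near $x_0$, and let $f\in C_0(V^3\times U^2)$ equal $1$ near $(y_0,y_0,y_0,x_0,x_0)$. Put $G:=J_1^-(h)\Phi_f$. For $x$ near $x_0$ and $y,y'$ near $y_0$,
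\begin{align*}
G_{(1,3)}(x,y)&=a_1Q(x,y),\\
G_{(1,j,k)}(x,y,y')&=a_1Q(x,y)Q(x,y')\,w_{jk}(Q(y,y'))\qquad(j+k=3).
\end{align*}
By (C), $G\equiv\Phi_u$ with $u\in C_0(X^4)$. Since $|Q|<1$ on $U\times V$, the $(1,3)$-components agree a.e.\ there. Hence $u(x_0,y_0,y_0,y_0)=a_1r$.

Next, $(\Phi_u)_{(1,j,k)}(x,y,y')=(\Phi_{u(x,\cdot)})_{(j,k)}(y,y')$. Lemma~\ref{Lthree}, applied to $\Phi_u-G$, therefore gives
\[
(S\Phi_{u(x,\cdot)})_{(1,2)}(y,y')=a_1Q(x,y)Q(x,y')\,W_{12}(Q(y,y'))
\]
a.e.\ near $(x_0,y_0,y_0)$. Both sides are continuous in $x$, so we may set $x=x_0$. Let $(y,y')\to(y_0,y_0)$ with $Q(y,y')$ tending to a limit value. By \eqref{limit}, and because $W_{12}$ has no zeros, $u(x_0,y_0,y_0,y_0)=a_1r^2$. Thus $r^2=r$, which contradicts $0<|r|<1$.

\emph{Step 2: relations between the coefficients.} Fix $z\in X$ and a limit value $r$ of $Q$ at $(z,z)$. By Step~1, we have $|r|=1$ or $r=0$. Let $n=j+k\le N$ with $j,k\ge1$. Take $h$ equal to $1$ near $z$ and $f\in C_0(X^{n+1})$ equal to $1$ near $(z,\dots,z)$. By (C), $J_1^-(h)\Phi_f\equiv\Phi_u$.

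The components of type $(n)$ give $u(z,\dots,z)=a_n$. Now apply $S$ and compare the components of type $(j,k)$, using \eqref{comp}, \eqref{two} and \eqref{limit}. We get
\begin{equation}\label{ra}
a_jW_{j+1,k}(r)+r\,a_kW_{k+1,j}(\bar r)=a_nW_{jk}(r).
\end{equation}
The same argument for $J^0(h)$, with $f\in C_0(X^n)$, gives
\begin{equation}\label{rb}
b_{j-1}W_{jk}(r)+r\,b_{k-1}W_{kj}(\bar r)=b_{n-1}W_{jk}(r).
\end{equation}
If $Q=0$, these relations read $a_n=a_j$ and $b_{n-1}=b_{j-1}$. Since $a_1>0$, they force $N=\infty$ and (F).

\emph{Step 3: the unimodular case.} Put $\eta_k:=a_k/(k(k+1))$. By \eqref{W}, relation \eqref{ra} becomes
\begin{equation}\label{eta}
j(k+rj+r)\eta_j+k(k+1+rj)\eta_k=(n+1)(k+rj)\eta_n.
\end{equation}
Constant sequences satisfy \eqref{eta}. For $j=1$, it expresses $\eta_{k+1}$ in terms of $\eta_1$ and $\eta_k$, unless $k=1$ and $r=-1$. So if $r\ne-1$, then $\eta_k=\eta_1$ for all $k\le N$.

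Let $r=-1$. The choices $(j,k)=(1,2),(1,3),(1,4),(2,3)$ give
\[
\eta_3=\eta_2,\qquad10\eta_4=\eta_1+9\eta_3,\qquad18\eta_5=2\eta_1+16\eta_4,\qquad\eta_5=\eta_3.
\]
All four are available. Indeed, $N\ge3$ gives the first one, which implies $a_3>0$ and so $N\ge4$. The second then implies $N\ge5$. Together they yield $\eta_1=\eta_2=\eta_3$, and again $\eta_k=\eta_1$ for all $k\le N$.

In both cases $N=\infty$, because otherwise $\eta_N=0$. Thus $a_k=\eta_1k(k+1)$ for all $k$.

Finally, put $\beta_k:=b_{k-1}$. For $j\ne k$ we have $W_{jk}(r)\ne0$, so \eqref{rb} gives $\beta_{j+k}=\beta_j+\beta_k$. Then
\[
3\beta_1+\beta_2=\beta_1+\beta_4=\beta_5=\beta_2+\beta_3=\beta_1+2\beta_2,
\]
whence $\beta_2=2\beta_1$. It follows that $\beta_k=k\beta_1$ for all $k$, and (M) is proved.\qed

\subsection{Proof of Theorem \ref{T1} (ii)}

For $Q=1$ we have $[J_2^-(h),J^+(g)]=\int hg$. For $Q=0$ we can use \eqref{comp} directly. For every $\nu$, this gives
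\begin{equation}\label{J2}
J_2^-(h)\Phi_f\equiv\Phi_{f'},\qquad
f'=\begin{cases}\sum_i\int h(x_i)f\,dx_i,&Q=1,\\[1mm] \int h(x_1)f\,dx_1,&Q=0.\end{cases}
\end{equation}
In the two cases of the theorem, \eqref{meix}, \eqref{free} and \eqref{J2} express $M_f$ as a combination of vectors $\Phi_g$. Each $g$ is obtained from $f$ by restrictions to diagonals and integrations, so it belongs to $C_0$. Thus $\CP\subset\OCP$, and Lemma~\ref{LCP} gives equality.

Conversely, assume that $\CP=\OCP$. We first show that $Q^2=Q$. Let $U,V$ be disjoint balls, $z\in V$ and $h\in C_0(U)$. Take $\varphi\in C_0(U)$ equal to $1$ on the support of $h$, and $g\in C_0(V^3)$ equal to $1$ near $(z,z,z)$. For $f=g\otimes\varphi$ we have $\Phi_f=\Phi_g\otimes[\varphi]_{(1)}$. Hence $J_1^-(h)\Phi_f=0$, while $J_2^-(h)\Phi_f$ has the components $(\Phi_g)_\kappa K_l$, where $l$ is the length of $\kappa$ and
\[
K_l(y_1,\dots,y_l):=\int_Xh(x)Q(x,y_1)\dotsm Q(x,y_l)\,dx.
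\]
By Lemma~\ref{LCP}, this vector is equivalent to some $\Phi_u$. Compare the components of type $(3)$ and, after applying $S$, those of type $(1,2)$. Almost everywhere, as $y,y'\to z$, we get
\[
K_1(y)=u(z,z,z)+o(1),\qquad K_2(y,y')=u(z,z,z)+o(1).
\]
Here we used \eqref{limit} and the fact that $|W_{12}|$ is bounded below on the disc.

Let $Q_\delta(x,z)$ be the mean of $Q(x,\cdot)$ over the ball of radius $\delta$ about $z$. Averaging over $y$ and $y'$ in this ball gives
\[
\int_Xh(x)\big(Q_\delta(x,z)^2-Q_\delta(x,z)\big)\,dx\to0\qquad(\delta\to0).
\]
By the theorems of Lebesgue and Fubini, for a.e.\ $z$ we have $Q_\delta(\cdot,z)\to Q(\cdot,z)$ a.e. Since $U$ and $h$ are arbitrary, $Q^2=Q$ a.e.

Suppose that both $\{Q=0\}$ and $\{Q=1\}$ have positive measure. The points of $X^{(2)}$ adhering to these two sets form two nonempty, symmetric, relatively closed sets which cover $X^{(2)}$. By the connectedness used in Lemma~\ref{Loff}, some point $(x_0,y_0)\in X^{(2)}$ adheres to both. Repeat the construction in that lemma with $J_1^-(h)+J_2^-(h)$ in place of $J_1^-(h)$, taking $0\le f,h\le1$ and $\int h\le\eps$. By \eqref{eps}, the equations \eqref{off} hold up to $O(\eps)$.

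Passing to the limit along $\{Q=0\}$ shows that $u(x_0,y_0)$ and $u(y_0,x_0)$ are $O(\eps)$. Along $\{Q=1\}$ we find that their sum is $a_1+O(\eps)$. This is impossible for small $\eps$.

So $Q=0$ or $Q=1$. By \eqref{J2}, $J_2^-(h)$ preserves $\OCP$. Then (C) holds by Lemma~\ref{LCP}, and part (i) completes the proof.\qed

\subsection{Proof of Theorem \ref{T2} (i)}

Put $\vartheta:=0$ if (C) is assumed, and $\vartheta:=1$ if (L) and $\CP=\OCP$ are assumed. In both cases
\[
D(h):=J_1^-(h)+\vartheta J_2^-(h)
\]
preserves $\OCP$. Fix $z\in X$. Below we take $0\le f,h\le1$, with $h=1$ near $z$, $f=1$ near $(z,\dots,z)$, and $\int h\le\eps$. Recall that $a_2=0$.

\emph{Step 1: $|Q|=1$ near $(z,z)$.} Otherwise $Q$ has a limit value $r$ along $E:=\{|Q|<1\}$ at $(z,z)$. If $D(h)\Phi_f\equiv\Phi_u$, the components of length two of these vectors agree a.e.\ on $E$.

First let $f\in C_0(X^3)$. The types $(2)$ and $(1,1)$ give, by \eqref{limit}, \eqref{small} and \eqref{eps},
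\[
u(z,z)=O(\eps),\qquad u(z,z)=a_1(1+2r)+O(\eps).
\]
Letting $\eps\to0$, we get $r=-\frac12$.

Now let $f\in C_0(X^4)$. The types $(2,1)$ and $(1,2)$ give
\[
(1+r)\,u(z,z,z)=O(\eps),\qquad u(z,z,z)=a_1W_{22}(r)+O(\eps).
\]
Since $W_{22}(-\frac12)=\frac38$, this is a contradiction for small $\eps$.

\emph{Step 2: $Q$ is fermionic at $z$.} Let $V\ni z$ be a ball with $|Q|=1$ a.e.\ on $V^2$. Take $h\in C_0(V)$ and $f\in C_0(V^3)$. By \eqref{null} and \eqref{words},
\[
\Phi_f\equiv F:=[f]_{(1,1,1)}+[f(x,x,y)]_{(2,1)}+[f(x,y,y)+f(y,x,y)]_{(1,2)}.
\]
Formula \eqref{v2} applies to vectors supported in $V$. Hence $J_1^-(h)F\equiv[g]_{(1,1)}$, where
\[
g(x,y)=a_1h(x)f(x,x,y)+a_1h(y)\big(f(x,y,y)+f(y,x,y)\big).
\]
In particular, $g(z,z)=3a_1$. If $\vartheta=1$, the components of $J_2^-(h)F$ are $O(\eps)$, and they are continuous by (L). So in both cases
\[
D(h)\Phi_f\equiv[g_1]_{(1,1)}+[\psi]_{(2)},
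\]
with $g_1$ and $\psi$ in $C_0$, and $g_1(z,z)\ne\psi(z)$ for small $\eps$.

This vector is equivalent to some $\Phi_u=[u]_{(1,1)}+[u(x,x)]_{(2)}$. Put $v:=g_1-u$. Then $v(z,z)=g_1(z,z)-\psi(z)\ne0$, and $v(x,y)+Q(x,y)v(y,x)=0$ a.e. Near $(z,z)$, therefore, $Q$ agrees a.e.\ with $-v(x,y)/v(y,x)$. This function is continuous, has modulus one by Step~1, and equals $-1$ at $(z,z)$.\qed

\subsection{Proof of Theorem \ref{T2} (ii)}

We compute with the neutral operators in the form \eqref{v1} if $Q$ is continuous, and in the form \eqref{v2} otherwise. We call these the first and the second version. With this choice, $J^+(h)$, $J^0(h)$ and $J_1^-(h)$ preserve continuity of the components. Under (L), so does $J_2^-(h)$. Passing to uniform limits of sums of product functions, we get $\OCP\subset\CV$, and $\CP\subset\CV$ under (L).

By Lemma~\ref{LCP}, it remains to prove that $\CV\subset\OCP$. For each type $\kappa$ we will construct an orthogonal polynomial with a prescribed $\kappa$-component, all of whose other components have earlier types in a suitable order.

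\emph{Step 1: creating a particle in the state $e_2$.} The local continuous versions of $Q$ glue to a continuous unimodular Hermitian function $\widetilde Q$ on a symmetric open neighbourhood of the diagonal, with $\widetilde Q(x,x)=-1$. Choose a continuous symmetric function $0\le\chi\le1$ that equals $1$ on the diagonal and is supported in this neighbourhood and in $\{|x-y|\le1\}$. Put $\rho:=\chi(1-\widetilde Q)/2$. Then
\[
\rho(x,x)=1,\qquad\rho(x,y)+Q(x,y)\rho(y,x)=0\quad\text{a.e.}
\]
For $g\in C_0(X)$, define $\sigma_g\in C_0(X^2)$ by
\[
\sigma_g(x,y):=\tfrac12\rho(x,y)\big(g(x)+g(y)\big).
\]
Then $\sigma_g(x,x)=g(x)$ and $\sigma_g+\Psi_1\sigma_g=0$. Moreover, $\sigma_g$ vanishes a.e.\ on $\{|Q|<1\}$.

Write $J^+(h)=c_1(h)+\Gamma(h)$, where $c_k(h):=a^+(h\otimes e_k)$ and $\Gamma(h)$ is the chosen version of $a^0(h\otimes A^+)$. The operator $\Gamma(h)$ preserves the length. Separating the term in which it acts on the first particle gives
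\[
\Gamma(h)c_1(h')=c_2(hh')+\Xi\,c_1(h')\Gamma(h),
\]
where $\Xi=\Psi_1$ in the first version and $\Xi=\mathbf 1$ in the second. Hence
\begin{multline}\label{square}
J^+(h)J^+(h')=c_1(h)c_1(h')+c_2(hh')\\
+c_1(h)\Gamma(h')+\Xi\,c_1(h')\Gamma(h)+\Gamma(h)\Gamma(h').
\end{multline}
Extend \eqref{square} by linearity and continuity from $h\otimes h'$ to $\sigma_g$, and denote the resulting operator by $B(g)$. It respects $\equiv$.

Apply $B(g)$ to a vector $F$ of length $m$ with continuous components. The first term of \eqref{square} gives $[\sigma_g]_{(1,1)}\otimes F$, which is equivalent to $0$ by \eqref{null}. The second term gives $c_2(g)F$. In the first version, the factor $\Psi_1$ in the fourth term acts on a vector containing the factor $\sigma_g(x_2,x_1)$. By \eqref{null}, this $\Psi_1$ can be dropped. In both versions we conclude that
\begin{equation}\label{B}
B(g)F\equiv c_2(g)F+F'+F''.
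\end{equation}
Here $F'$ and $F''$ have continuous components, all types in $F'$ have length $m+1$ and \emph{begin with $1$}, and all types in $F''$ have length $m$.

\emph{Step 2: triangularity.} For types of the same degree, write $\kappa'\prec\kappa$ if $\kappa'$ is shorter than $\kappa$, or has the same length and precedes $\kappa$ lexicographically. Let $\kappa=(k_1,\dots,k_l)\in\{1,2\}^l$ have degree $n$. For $g=g_1\otimes\dots\otimes g_l$, put
\[
T_\kappa g:=f_1\otimes\dots\otimes f_l,\qquad f_i:=\begin{cases}g_i,&k_i=1,\\ \sigma_{g_i},&k_i=2.\end{cases}
\]
This extends to a continuous linear map $T_\kappa:C_0(X^l)\to C_0(X^n)$. We claim that
\begin{equation}\label{tri}
\Phi_{T_\kappa g}\equiv[g]_\kappa+\sum_{\kappa'\prec\kappa}[L_{\kappa\kappa'}g]_{\kappa'},
\end{equation}
where the $L_{\kappa\kappa'}$ are continuous linear maps between the relevant $C_0$ spaces.

For a product function $g$, we have $\Phi_{T_\kappa g}\equiv B_1\dotsm B_l\Omega$, where $B_i=J^+(g_i)$ if $k_i=1$ and $B_i=B(g_i)$ if $k_i=2$. We use induction on $l$. Write $\kappa=(k_1,\mu)$. By the induction hypothesis, $B_2\dotsm B_l\Omega$ is equivalent to $[g_2\otimes\dots\otimes g_l]_\mu$ plus terms of types $\mu'\prec\mu$.

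The main part $c_{k_1}(g_1)$ of $B_1$ produces $[g]_\kappa$ and terms of types $(k_1,\mu')\prec\kappa$. If $k_1=1$, the rest of $B_1$ is $\Gamma(g_1)$, which produces types of length less than $l$. If $k_1=2$, then by \eqref{B} the rest produces types of length less than $l$, or types of length $l$ beginning with $1$. All of these precede $\kappa$.

The construction also shows that $L_{\kappa\kappa'}g$ is a finite sum of terms
\[
m(x_1,\dots,x_{l'})\,g(x_{i_1},\dots,x_{i_l}).
\]
Here $m$ is a bounded continuous function which does not depend on $g$. It is a constant times a product of values of $\rho$ and, in the first version, of $Q$. Each variable either is an argument of $g$ or is linked to one by a factor $\rho$, so these terms have compact support. Hence $L_{\kappa\kappa'}$ is continuous, and \eqref{tri} extends by density to all $g\in C_0(X^l)$.

There are finitely many types of each degree. By \eqref{tri} and induction along $\prec$, we get $[g]_\kappa\in\OCP$ for every $\kappa$ and every $g\in C_0(X^l)$. Thus $\OCP=\CV$.\qed

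\subsection{Proof of Corollary \ref{Cor}}

The kernel $Q_q$ satisfies (L), and it is locally fermionic only for $q=-1$. So part (i) follows from Theorems~\ref{T1} and~\ref{T2}.

Let $\nu=\delta_\lambda$. Then $A^+=A^-=0$ and $\Phi_f=[f]_{(1,\dots,1)}$, so $\OCP=\CV$. The operators $J^+(h)$, $J_1^-(h)=0$ and $J_2^-(h)$ preserve continuity of the components. So does $J^0(h)$ if $\lambda=0$ or $q\in\R$, and also, in the form \eqref{v2}, if $|q|=1$. In these cases (C) holds and $\CP\subset\CV$, so that $\CP=\OCP$ by Lemma~\ref{LCP}.

In the remaining case, $\lambda\ne0$, $q\notin\R$ and $|q|<1$. Take $h$ equal to $1$ near $z$ and $f\in C_0(X^2)$ equal to $1$ near $(z,z)$. Near $(z,z)$, the $(1,1)$-component of $J^0(h)\Phi_f$ equals $\lambda(1+Q_q(x,y))$, which has no continuous version. Since $|Q_q|<1$, equivalent vectors of length two agree a.e. Hence $J^0(h)\Phi_f\notin\OCP$. Thus (C) fails, and $\CP\ne\OCP$ by Lemma~\ref{LCP}.\qed

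\end{document}
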